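\documentclass[preprint,eqsecnum,aps,amsmath,amssymb]{revtex4-2}
\newcommand{\pd}{\partial}
\newcommand{\bpd}{\bar\partial}
\newcommand{\lap}{\nabla_\perp^2}
\newcommand{\cof}{\mathop{\rm cof}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\title{Fully Localized Branes and Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study intersecting BPS branes when none of the constituents is smeared, so
that the field equation is a non-linear equation of Monge-Amp\`ere type. For
M2-, D2- and D3-branes on $T^4$, and for the M5-branes and momentum that make
up a four charge black hole on $T^6$, we prove that the exterior field
converges smoothly to the homogeneous one as the branes are brought together.
The convergence is uniform in the arrangement of the branes, and we find the
sharp exponent for D3- and M5-branes. We also prove that there is no
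asymptotically flat solution in this class for M2- or D2-branes localized on
two crossed planes or on their holomorphic smoothing. This establishes, for
those branes, a conjecture of Gomberoff, Kastor, Marolf and Traschen. No
perturbative expansion is used.
\end{abstract}

\maketitle

\section{Introduction}

The black branes used in entropy counting are assembled from several kinds of
branes wrapped on an internal space \cite{PT,T,KT,MSW}. In the standard
solutions, each kind is smeared over the internal directions transverse to it.
Surya and Marolf \cite{SM} showed that this smearing can arise classically.
They placed localized onebranes at a distance from a fivebrane and found that
every inhomogeneous mode of the exterior field dies away as the distance goes
to zero. They reached the same conclusion for a four charge black hole, to
leading order near the core, and suggested that intersecting branes behave
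similarly. Marolf and Peet \cite{MP,P} extended the calculation to a large
family of two charge systems, finding delocalization when the number $d$ of
overall transverse directions is at least four. In all of this work, the
branes that create the throat either fill the internal space or are smeared
over it by hand. The localized brane then obeys a linear equation on a
background that is already homogeneous.

When all of the branes are localized, one needs the K\"ahler ansatz of
Fayyazuddin and Smith \cite{FS,GKMT,CEKT,L}, whose field equation is
non-linear. Here the evidence has been perturbative and has pointed both ways.
Gomberoff, Kastor, Marolf and Traschen \cite{GKMT} found that the expansion in
the charges diverges at second order for $d\ge4$, and proposed that localized
asymptotically flat intersections do not exist in these cases. Lunin \cite{L}
attributed the divergence to the choice of expansion, and argued from a
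multipole series that a solution exists for every holomorphic source. Exact
no-go results are known for diagonal metrics \cite{BFSW}, but these leave out
the off-diagonal terms that the ansatz was designed to include. Recent
progress on the non-linear equations \cite{BDTW} concerns scale invariant
near-brane limits.

We treat the non-linear equation directly and obtain two results. The first
concerns branes on an internal torus, arranged in any way within a transverse
distance $\epsilon$ of the origin. We show that the exterior solution and all
of its derivatives become homogeneous as $\epsilon\to0$, and that at
$\epsilon=0$ the smeared solution is the only one. This holds for two charge
systems with $d\ge4$. It also holds for triply intersecting M5-branes, although
these have $d=3$. The second result concerns branes in uncompactified space,
lying on a holomorphic curve asymptotic to $k$ non-parallel planes. We show
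that no localized asymptotically flat solution exists if $d\ge5$ and $k\ge2$,
or if $d=4$ and $k\ge3$.

The mechanism can be pictured as screening. In the linear problem, the throat
acts on inhomogeneous modes like a medium whose screening length shrinks toward
the origin. If the branes that make the throat are localized, the medium is
itself lumpy, and one might expect information to leak out through its thin
spots. This is prevented by the positivity of the internal metric. The
difference between the true solution and the smeared one turns out to obey a
linear equation whose screening is never weaker than a fixed fraction of the
smeared value. Positivity also limits the size of the inhomogeneity at the
bottom of the throat.

Section \ref{compact} deals with a compact internal space and section
\ref{flat} with the uncompactified case. Section \ref{disc} describes what
remains open.

\section{Building a black brane from localized branes}
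\label{compact}

Let $z^a$, $a=1,\dots,n$, be complex coordinates on an internal torus
$X={\mathbb C}^n/\Lambda$. Let $x\in{\mathbb R}^d$ label the overall transverse
directions, with $r=|x|$ and flat Laplacian $\lap$. The solutions are specified
by a K\"ahler metric $g_{a\bar b}(x,z)$ on $X$ at each $x$, and we write
$H=\det g$. For M2-branes on holomorphic curves ($n=2$, $d=6$) the spacetime
metric is \cite{GKMT}
\begin{equation}
ds^2=H^{-2/3}\left(-dt^2+g_{a\bar b}\,dz^ad\bar z^b\right)+H^{1/3}dx^idx^i,
\label{M2}
\end{equation}
while for M5-branes on holomorphic four-cycles ($n=3$, $d=3$) it is \cite{CEKT}
\begin{equation}
ds^2=H^{-1/3}\left(-dt^2+dy^2+g_{a\bar b}\,dz^ad\bar z^b\right)+H^{2/3}dx^idx^i.
\label{M5}
\end{equation}
Supersymmetry determines the four-form in terms of $g$, and the remaining field
equation is
\begin{equation}
\lap g_{a\bar b}+4\,\pd_a\pd_{\bar b}H=-J_{a\bar b}.
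\label{eom}
\end{equation}
Our $g$ is twice that of \cite{GKMT,CEKT}, so that the vacuum is the unit
matrix $g=1$. The source $J$ is a non-negative Hermitian matrix supported on
the branes. With $n=2$, the same equation describes D2-branes ($d=5$),
D3-branes ($d=4$), and D4- or M5-branes ($d=3$) \cite{FS,GKMT}. The behavior of
the solutions will depend on
\begin{equation}
\sigma=(n-1)(d-2).
\end{equation}
We assume $\sigma\ge2$, which covers every case just listed except $n=2$, $d=3$.

Suppose that all of the branes lie in $r\le\epsilon$, and that $g$ is smooth
and positive definite for $r>\epsilon$. Let $\av{\cdot}$ denote the average over
$X$. Averaging (\ref{eom}) removes the non-linear term, so that for a solution
tending to the vacuum at infinity
\begin{equation}
\hat g(x)\equiv\av{g}=1+\int\frac{dq(x')}{|x-x'|^{d-2}},
\label{avg}
\end{equation}
where $dq$ is a non-negative matrix valued measure supported in $r\le\epsilon$.
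Equation (\ref{avg}) is all that we will use about the sources. The metric
$\hat g$ is the usual smeared solution. We hold the total charge $Q=\int dq$
fixed and take it to be positive definite. For orthogonal flat branes, this
says that all $n$ kinds are present. Below, $c$ and $C$ are positive constants
that do not depend on $\epsilon$ or on the arrangement of the branes.

By the $\pd\bpd$-lemma we may write
$g_{a\bar b}=\hat g_{a\bar b}+\pd_a\pd_{\bar b}\phi$ with $\av{\phi}=0$. For
$r>\epsilon$, equation (\ref{eom}) says that $\lap\phi+4H$ is pluriharmonic on
$X$, and hence independent of $z$. Since $H-\det\hat g$ is a total derivative,
averaging gives
\begin{equation}
\lap\phi+4\left[\det(\hat g+\pd\bpd\phi)-\det\hat g\right]=0.
\label{MA}
\end{equation}
We now use a device familiar from the uniqueness proof and the $C^0$ estimate
for the Calabi conjecture \cite{Yau}. With
$(\cof M)^{a\bar b}=\pd\det M/\pd M_{a\bar b}$, equation (\ref{MA}) is
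equivalent to
\begin{equation}
\lap\phi+4\,\pd_a\!\left(A^{a\bar b}\pd_{\bar b}\phi\right)=0,\qquad
A=\int_0^1\cof\left[(1-s)\hat g+sg\right]ds,
\label{lin}
\end{equation}
because the cofactor matrix of a K\"ahler metric is divergence free. On
positive matrices $\cof M$ is increasing in $M$, since its expectation value in
a unit vector is the determinant of $M$ restricted to a hyperplane. Dropping
the positive term $sg$ therefore gives
\begin{equation}
A\ge\int_0^1(1-s)^{n-1}ds\;\cof\hat g=\frac1n\cof\hat g.
\label{key}
\end{equation}
This holds however inhomogeneous $g$ may be.

We measure the inhomogeneity by $N(x)=\av{\phi^2}^{1/2}$. For a constant
positive matrix $M$, let $\lambda(M)$ be the lowest nonzero eigenvalue of
$-4(\cof M)^{a\bar b}\pd_a\pd_{\bar b}$ on $X$. It is increasing in $M$ and
homogeneous of degree $n-1$. Multiplying (\ref{lin}) by $\phi$ and averaging,
we find
\begin{equation}
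\tfrac12\lap N^2=\av{|\nabla_\perp\phi|^2}
+4\av{A^{a\bar b}\pd_a\phi\,\pd_{\bar b}\phi}
\ge|\nabla_\perp N|^2+\frac{\lambda(\hat g)}{n}N^2,
\end{equation}
where the Schwarz inequality was used on the first term. Thus, wherever $N>0$,
\begin{equation}
\lap N\ge VN,\qquad V=\frac{\lambda(\hat g)}{n}
\ge\max\left\{\frac{\lambda(1)}{n},\
\frac{\lambda(Q)}{n(r+\epsilon)^{\sigma}}\right\}.
\label{screen}
\end{equation}

We also need a bound on $N$ near the branes. On a compact K\"ahler manifold
with a fixed metric $g_0$, there are constants $\alpha,C>0$ such that
$\av{e^{-\alpha(f-\sup f)}}\le C$ for every $C^2$ function with
$g_0+\pd\bpd f\ge0$ \cite{Tian}. In particular, $f-\av f$ is uniformly bounded
in $L^2$. Apply this with $g_0=1$ to $\phi$ divided by the largest eigenvalue
of $\hat g$. The result is
\begin{equation}
N\le C\left(1+r^{2-d}\right)\qquad{\rm for}\quad r\ge2\epsilon.
\label{apriori}
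\end{equation}

These two estimates are combined by the maximum principle. Suppose that
$\beta>0$ satisfies $\lap\beta\le V\beta$ for $r\ge r_0\ge2\epsilon$, and that
$N\le\beta$ at $r=r_0$. Then $N\le\beta$ for all $r\ge r_0$. To see this, note
that $\zeta=r^2+2dn/\lambda(1)$ also satisfies $\lap\zeta\le V\zeta$. For
$\eta>0$, the function $N-\beta-\eta\zeta$ tends to $-\infty$ at infinity by
(\ref{apriori}). It has no positive interior maximum, as its Laplacian would be
positive there. It is therefore nowhere positive, and we let $\eta\to0$.

For $\sigma=2$ we take $\beta\propto r^{2-d-\gamma}$ with $\gamma>0$, so that
$\lap\beta=\gamma(\gamma+d-2)\beta/r^2$. If $\gamma(\gamma+d-2)<\lambda(Q)/n$,
then $\lap\beta\le V\beta$ for $r\ge m\epsilon$, where $m$ is a large fixed
number. Normalizing $\beta$ at $r=m\epsilon$ by (\ref{apriori}) gives, for
small $\epsilon$,
\begin{equation}
N\le C\,r^{2-d}\left(\frac{\epsilon}{r}\right)^{\gamma}
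\qquad{\rm for}\quad r\ge m\epsilon.
\label{power}
\end{equation}
For $n=2$ and $d\ge5$ we take $\beta\propto\exp(\kappa r^{2-d/2})$, which
satisfies $\lap\beta\le\kappa^2(d/2-2)^2r^{2-d}\beta$. For a small fixed
$\kappa>0$ this is at most $V\beta$ on $r\ge2\epsilon$, and so
\begin{equation}
N\le C\,\epsilon^{2-d}
\exp\left[\kappa r^{2-d/2}-\kappa(2\epsilon)^{2-d/2}\right].
\label{expo}
\end{equation}
In both cases $N\to0$ at fixed $x\ne0$. If the branes are all at $x=0$, these
bounds hold for every small $\epsilon$, and $\phi$ vanishes identically.

Next we convert these mean square bounds into pointwise bounds on the metric.
Consider a ball $D\subset{\mathbb R}^d$ of fixed size on which $\hat g$, its
inverse and its derivatives are bounded. Multiply (\ref{lin}) by
$\chi^2|\phi|^{l-2}\phi$, where $l\ge2$ and $\chi(x)$ is a cutoff supported in
$D$, and integrate over $D\times X$. Using (\ref{key}) and the Schwarz
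inequality, we obtain
\begin{equation}
\int\chi^2\left|\nabla|\phi|^{l/2}\right|^2
\le C\int|\nabla_\perp\chi|^2\,|\phi|^l,
\end{equation}
where $\nabla$ includes all directions and $C$ is independent of $l$. No upper
bound on $A$ is needed, since $\chi$ does not depend on $z$. The Sobolev
inequality and Moser iteration \cite{GT} then give $|\phi|\le C\sup_DN$ on a
smaller ball.

For the derivatives we use Savin's small perturbation theorem \cite{Savin}. Let
$F$ be a function of position and of the real Hessian of $\phi$. Suppose that
it is nondecreasing in the Hessian, that it vanishes when the Hessian does, and
that it is $C^2$ and uniformly elliptic for Hessians near zero. The theorem
states that a solution of $F=0$ has interior $C^{2,\alpha}$ norm below any
prescribed value, provided $\sup|\phi|$ is below a threshold determined by that
value and by the bounds on $F$. The left side of (\ref{MA}) is such an $F$ if
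we define the determinant to be zero on matrices that are not positive, which
does not affect our solutions. Hence, once $\sup_DN$ is small, (\ref{lin}) is
uniformly elliptic with H\"older coefficients. Repeated use of the Schauder
estimates \cite{GT} then bounds each derivative of $\phi$ by a constant times
$\sup_DN$.

When $\sigma=2$, this lets us remove the factor $1/n$ from the exponent. Here
$n(d-2)=d$, so that (\ref{MA}) is invariant under $x\to x/r_0$,
$(\hat g,\phi)\to r_0^{d-2}(\hat g,\phi)$. Take a ball of radius $r_0/2$
centered at $r=r_0$, with $2m\epsilon\le r_0\le1$. After rescaling, $\hat g$ has
the required bounds uniformly in $r_0$, and $N\le C(\epsilon/r_0)^\gamma$. For
$r_0\ge1$ no rescaling is needed. Given $\eta>0$, there is thus a fixed $m'$
such that $g\ge(1-\eta)\hat g$ for $r\ge m'\epsilon$ and small $\epsilon$. In
this region $A\ge(1-\eta)^{n-1}\cof\hat g$, and we may repeat the derivation of
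(\ref{power}) with $(1-\eta)^{n-1}$ in place of $1/n$.

We have now proved the following. {\it Let $\sigma\ge2$ and let $Q$ be positive
definite. For any $R>0$ and all sufficiently small $\epsilon$, the difference
$g-\hat g$ and each of its derivatives are bounded on $r\ge R$ by}
\begin{equation}
\begin{array}{ll}
C\epsilon^{\gamma},\ \ \mbox{for any $\gamma>0$ with }
\gamma(\gamma+d-2)<\lambda(Q), &\qquad \sigma=2,\\[4pt]
C\exp\left(-c\,\epsilon^{-(d-4)/2}\right), &\qquad n=2,\ d\ge5,
\end{array}
\label{rate}
\end{equation}
{\it uniformly in the arrangement of the branes. At $\epsilon=0$, the only
solution is $g=1+Q/r^{d-2}$.}

The linear problem shows how much of this is sharp. On a product of two-tori,
take $g={\rm diag}(H_1(x,z^1),H_2,\dots,H_n)$ with $H_j=1+Q_j/r^{d-2}$ for
$j\ge2$. Away from the sources, (\ref{eom}) becomes
\begin{equation}
\lap H_1+4H_2\cdots H_n\,\pd_1\pd_{\bar1}H_1=0,
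\end{equation}
which is an equation of the type solved in \cite{SM,MP}. A source at
$r=\epsilon$ excites the s-wave of internal wave number $p$ with an amplitude
proportional to the regular radial solution at $r=\epsilon$. For $\sigma=2$
this behaves as $\epsilon^\gamma$ with $\gamma(\gamma+d-2)=p^2Q_2\cdots Q_n$.
If we order the factors so that $\lambda(Q)$ is attained on the first, we see
that the limiting exponent in (\ref{rate}) cannot be raised. For $n=2$, $d=3$,
the regular solution does not vanish at the origin and the mode survives
\cite{MP}. The condition $\sigma\ge2$ is therefore necessary.

To obtain a four charge black hole, we add momentum to (\ref{M5}) through a
term $H^{-1/3}K(dt-dy)^2$. Outside the sources, $K$ satisfies \cite{F}
\begin{equation}
\lap K+4(\cof g)^{a\bar b}\pd_a\pd_{\bar b}K=0,
\label{wave}
\end{equation}
and (\ref{eom}) is unchanged. Let the momentum be positive and distributed
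arbitrarily in $r\le\epsilon$. By this we mean that $K\ge0$, and that $\av K$ is
the Coulomb potential of a positive distribution in $r\le\epsilon$ with fixed
total $Q_K$. The functions $K$ then have bounded mass on compact subsets of
$x\ne0$, so any sequence with $\epsilon\to0$ has a weakly convergent
subsequence. By (\ref{rate}), the limit solves (\ref{wave}) with $g=1+Q/r$. It
is non-negative with average $Q_K/r$, so its Fourier modes satisfy
$|K_{\vec p}|\le Q_K/r$. For $\vec p\ne0$ they also satisfy
$\lap K_{\vec p}=V_{\vec p}K_{\vec p}$ with $V_{\vec p}\ge V$. The argument
leading to (\ref{power}) applies to $\pm{\rm Re}\,K_{\vec p}$ and
$\pm{\rm Im}\,K_{\vec p}$, and shows that they vanish. Hence $K\to Q_K/r$, and
interior elliptic estimates make the convergence smooth. All four charges
delocalize, although none was smeared at the outset.

Finally, let $X$ be K3 or a Calabi-Yau threefold with asymptotic Ricci-flat
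metric $g_\infty$, still with $\sigma\ge2$. Equation (\ref{eom}) holds with
$H=\det g/\det g_\infty$ \cite{CEKT}, and we average with the volume form of
$g_\infty$. Suppose that the branes are at $x=0$ and that their charge is a
K\"ahler class, as for an ample divisor. Let $g_Q$ be the Ricci-flat metric in
that class \cite{Yau}, so that $g$ is cohomologous to
$\hat g=g_\infty+r^{2-d}g_Q$. The only change in (\ref{lin}) is a term
$-4(\hat H-\av{\hat H})$ on the right side, where
$\hat H=\det\hat g/\det g_\infty$. The most singular term of $\hat H$ is
constant on $X$, so this source is at most $C(1+r^{-\sigma})$ in magnitude. The
Poincar\'e inequality on $X$ now gives $\lap N\ge V(N-C_1)$, with
$V=c(1+r^{-\sigma})$ and $C_1$ constant. Applying the maximum principle to
$N-C_1$ and sending the inner radius to zero, we find $N\le C_1$. It follows
that
\begin{equation}
r^{d-2}g\to g_Q\qquad{\rm as}\quad r\to0
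\end{equation}
in the sense of distributions on $X$, whichever divisor the branes wrap. For
M5-branes, this is the near horizon Calabi-Yau metric obtained in \cite{F} from
the proposal that localized sources are replaced by flux.

\section{Building an intersection in flat space}
\label{flat}

We now take $X={\mathbb C}^2$ and place the branes at $x=0$ on a curve
$P(z)=0$, where $P$ is a polynomial of degree $k\ge2$. We assume that the
leading part of $P$ has $k$ distinct linear factors, and that the curve is
smooth apart from ordinary double points. The examples of \cite{GKMT} are
$P=z^1z^2-\alpha_0^2$, including the crossed planes $\alpha_0=0$.

Following \cite{GKMT}, we write $g_{a\bar b}=\pd_a\pd_{\bar b}U$ and express
the source through a potential proportional to $\delta(x)\ln|P|^2$. A
pluriharmonic function is absorbed into $U$. By a localized asymptotically flat
solution of charge $q>0$ we mean a function $U$, smooth with $g>0$ for $x\ne0$,
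such that
\begin{align}
\lap U+4(H-1)&=0 &&\mbox{for }x\ne0,\label{U}\\
r^{d-2}U&\to q\ln|P|^2 &&\mbox{as $x\to0$, at each $z$ with }P(z)\ne0,
\label{loc}\\
U/|z|^2&\to1 &&\mbox{as $|z|\to\infty$, locally uniformly in }x\ne0.
\label{af}
\end{align}
Condition (\ref{loc}) is what the delta function source implies if $H$ stays
finite away from the branes. Condition (\ref{af}) is a weak form of asymptotic
flatness, the vacuum being $U=|z|^2$. A single flat brane satisfies all three.
We assume that a solution exists and derive a contradiction when $d\ge5$, or
when $d=4$ and $k\ge3$.

There is now no internal average with which to compare. Instead we will
construct a lower barrier that forces the brane to have a finite width. Set
$\tau=r^{d-2}$. At fixed $z$ off the curve, the function
$U-q\tau^{-1}\ln|P|^2-2r^2/d$ has Laplacian $-4H<0$, and by (\ref{loc}) it is
$o(r^{2-d})$ at the origin. Adding $\eta r^{2-d}$ and letting $\eta\to0$ shows
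that on $0<r\le1$ it is bounded below by its minimum at $r=1$. Using (\ref{af})
on that sphere, we find a constant $C_0$ with
\begin{equation}
U\ge\frac q\tau\ln|P|^2+U_0,\qquad U_0=\frac12|z|^2+\frac{2r^2}{d}-C_0,
\label{lower}
\end{equation}
for $0<r\le1$.

We will improve (\ref{lower}) inside a tube around the curve. For
$0<\tau_0\le1/2$ and a constant $0<B\le1$, define
\begin{equation}
W=B\,\theta(\tau)\,w(z),\qquad
\theta=\sin^2\frac{\pi(\tau-\tau_0)}{\tau_0},\qquad s=\frac{|P|^2}{W}.
\end{equation}
The tube $\Omega$ is the region $\tau_0<\tau<2\tau_0$, $|P|^2<W$. The weight
$w\ge0$ will be chosen below. It is continuous with polynomial growth, and
where $w>0$ it is smooth with $\pd\bpd\ln w\ge\ell(z)\cdot1$ for some function
$\ell>0$. On $\Omega$ we set
\begin{equation}
\tilde U=\frac q\tau\,u+U_0,\qquad u=\ln W+s-1,
\label{barrier}
\end{equation}
which agrees with the right side of (\ref{lower}) at $s=1$.

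Let us insert $\tilde U$ into (\ref{U}). For a function depending on $x$ only
through $\tau$, we have $\lap(u/\tau)=(d-2)^2\tau\,\pd_\tau^2u/r^2$. Moreover,
\begin{equation}
\pd_\tau^2u=(1-s)\,\pd_\tau^2\ln\theta+s\,(\pd_\tau\ln\theta)^2
\ge-\frac{2\pi^2(1-s)}{\tau_0^2\,\theta}.
\end{equation}
Since $\tau<2\tau_0$, it follows that
\begin{equation}
\lap\tilde U-4\ge-\frac{8\pi^2(d-2)^2\,q\,(1-s)}{\tau\theta r^2}.
\label{perp}
\end{equation}
In the $z$ directions,
\begin{equation}
\pd_a\pd_{\bar b}u=(1-s)\,\pd_a\pd_{\bar b}\ln w
+\frac{\xi_a\overline{\xi_b}}{W},\qquad \xi_a=\pd_aP-P\,\pd_a\ln w.
\end{equation}
Thus $\pd\bpd\tilde U\ge h\cdot1+q\,\xi\bar\xi/(\tau W)$, where
$h=\frac12+q(1-s)\ell/\tau$. This matrix is positive, and since
$h\ge(1-s)(\frac12+q\ell/\tau)$,
\begin{equation}
\tilde H\equiv\det\pd\bpd\tilde U\ge h^2+\frac{hq|\xi|^2}{\tau W}
>\frac{q(1-s)|\xi|^2}{\tau W}\left(\frac12+\frac{q\ell}{\tau}\right).
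\label{det}
\end{equation}
The same factor $(1-s)/\theta$ appears in (\ref{perp}) and (\ref{det}). We
therefore have $\lap\tilde U+4(\tilde H-1)>0$ throughout $\Omega$, provided that
\begin{equation}
E\equiv\frac{|\xi|^2}{w}\left(\frac{r^2}{2}+q\,\ell\,r^{4-d}\right)
\ge2\pi^2(d-2)^2B.
\label{cond}
\end{equation}
The second term in $E$ measures the negative curvature of a metric that $w$
defines on the curve. Its use here is modeled on Ahlfors' proof of the Schwarz
lemma \cite{A}.

Let $z_1,\dots,z_L$ be the double points of the curve. If there are none, take
$L=1$ and let $z_1$ be any point off the curve. With $\rho_j=|z-z_j|^2$ and
$0<\nu\le1/(6L+2)$, we choose
\begin{equation}
w=\prod_{j=1}^L\left(\rho_j^{\nu}+\rho_j^{2\nu}\right).
\end{equation}
The complex Hessian of a function $f(\ln\rho_j)$ has eigenvalues $f'/\rho_j$
and $f''/\rho_j$. For the logarithm of each factor of $w$ we have
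$f''<\nu<f'<2\nu$, and so
\begin{equation}
\ell=\sum_j\frac{\nu^2\rho_j^{\nu-1}}{(1+\rho_j^\nu)^2},\qquad
|\pd\ln w|\le\sum_j\frac{2\nu}{|z-z_j|}.
\end{equation}
We claim that $E\ge c$ on $\Omega$ for all small $B$, with $c$ independent of
$B$ and $\tau_0$. Note that $r^{4-d}\ge1$. There are three regions to check.

Near a double point, $|\pd P|\ge c|z-z_j|$ and $|P|\le C|z-z_j|^2$. We fix
$\nu$ small enough that $|\xi|\ge\frac12|\pd P|$ there. As $w\le C\rho_j^\nu$
and $\ell\ge c\rho_j^{\nu-1}$, we obtain $|\xi|^2\ell/w\ge c$.

At large $\rho=|z|^2$, the assumption on the leading part of $P$ gives
$|\pd P|^2\ge c\rho^{k-1}$. In the tube, $|P\,\pd\ln w|\le C\sqrt w/|z|$, which
tends to zero. Also $w\le C\rho^{2L\nu}$ and $\ell\ge c\rho^{-1-\nu}$. Hence
\begin{equation}
E\ge c\left[r^2\rho^{\,k-1-2L\nu}+r^{4-d}\rho^{\,k-2-(2L+1)\nu}\right].
\label{far}
\end{equation}
For $k\ge3$ and $d\ge4$, the second term in brackets is at least one. For
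$k=2$, the inequality $a+b\ge a^{1/3}b^{2/3}$ bounds the bracket below by
\begin{equation}
r^{2(5-d)/3}\,\rho^{\,[1-(6L+2)\nu]/3},
\end{equation}
which is at least one when $d\ge5$.

In the remaining compact range of $z$, the tube shrinks onto the smooth part of
the curve as $B\to0$. There $|\pd P|$ and $\ell/w$ are bounded below, while
$|P\,\pd\ln w|\le C\sqrt B$. This proves the claim. We may now fix $B$,
independently of $\tau_0$, so that (\ref{cond}) holds.

It follows that $U\ge\tilde U$ in $\Omega$. At boundary points with $W>0$ we
have $s=1$, and the inequality is (\ref{lower}). At boundary points with $W=0$
we have $\tilde U\to-\infty$. As $|z|\to\infty$ in $\Omega$, we have
$\tilde U\le\frac12|z|^2+O(\ln|z|)$, so that $U-\tilde U\to+\infty$ by
(\ref{af}). If $U-\tilde U$ were negative anywhere, it would thus have an
interior minimum. At that point $\lap U\ge\lap\tilde U$ and
$\pd\bpd U\ge\pd\bpd\tilde U>0$, so $H\ge\tilde H$. The left side of (\ref{U})
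would then be positive, which is impossible.

Now choose a point $z_*$ close to the curve, with
$s_*=|P(z_*)|^2/(Bw(z_*))$ strictly between $0$ and $1$. At $\tau=3\tau_0/2$ we
have $\theta=1$, and $U\ge\tilde U$ reads
\begin{equation}
r^{d-2}U(x,z_*)\ge q\ln|P(z_*)|^2+q\,(s_*-1-\ln s_*)+\tau U_0.
\end{equation}
The middle term is positive and independent of $\tau_0$, while the last term
vanishes as $\tau_0\to0$. This contradicts (\ref{loc}).

We conclude that {\it equations (\ref{U})--(\ref{af}) have no solution with
$g>0$ if $d\ge5$ and $k\ge2$, or if $d=4$ and $k\ge3$.} This holds for every
$q>0$, however small.

\section{Discussion}
\label{disc}

The delocalization found in \cite{SM,MP} does not rely on having a homogeneous
background to begin with. On a torus, fully localized branes smear one another
whenever $(n-1)(d-2)\ge2$ and the total charge is non-degenerate. For
$\sigma=2$ they do so with the same limiting exponent as in the linear theory.
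In particular, the exterior of a four charge black hole built from localized
M5-branes and momentum retains only the total charges. We assumed nothing about
the regularity of the horizon, so the result also excludes singular
inhomogeneous horizons for the M5-branes, as long as $g$ is smooth and positive
outside them.

In flat space, section \ref{flat} confirms the proposal of \cite{GKMT} for M2-
and D2-branes, both for crossed planes and for the smooth curve. It gives the
same conclusion for D3-branes on curves with three or more asymptotic planes.
This does not conflict with the existence of a multipole series far from the
sources \cite{L}. It shows that, in these cases, such a series cannot extend to
a solution with $g>0$ satisfying both (\ref{loc}) and (\ref{af}).

Several questions remain. For two D3-branes in flat space ($d=4$, $k=2$), the
bound (\ref{far}) just fails and we draw no conclusion, although the
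compactified case is settled by section \ref{compact}. The bounds (\ref{rate})
apply to every solution with separated branes, but we have not proved that such
a solution exists for each choice of fully localized sources. The uniqueness
and non-existence statements do not depend on this. We have also worked
entirely within the K\"ahler ansatz and outside the horizon. It would be
interesting to know whether a bound like (\ref{key}) holds for three fully
localized M2-branes on $T^6$, and for the M2-M5 systems of \cite{BDTW}.

\end{document}
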